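\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Strategy-proof Participatory Budgeting\\ with Private Utilities and Indivisible Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether participatory budgeting can be made exactly strategy-proof when projects are indivisible and each voter privately values some of her projects more than others. Knapsack Voting is strategy-proof when projects can be split and all dollars on a ballot are worth the same to the voter, but it is manipulable when either assumption is dropped. We introduce ``Outside-Price Voting'', a randomized rule with the same ballots, which measures each project against a price computed from the voters who do not support it. The rule never exceeds the budget and is strategy-proof for \emph{every} additive utility whose support fits on a ballot. It obtains at least $1/8$ of the optimal approval welfare, for arbitrary costs and arbitrary public weights on approvals. We then allow all monotone utilities on the ballot, including complements and substitutes. Here we lose a factor $O(\log\log n)$ with $n$ voters, and only a constant factor, with a universally strategy-proof rule, when projects are small. Finally, we prove that both randomization and a budget constraint on the ballots are needed for such guarantees.
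\end{abstract}

\section{Introduction}\label{sec:intro}
In participatory budgeting, residents vote on which public projects a city should pay for. A resident should be able to list the projects she wants without first working out how her neighbors will vote. \citet{goel2019} proposed to achieve this by making each ballot obey the city's own budget constraint. Their rule, Knapsack Voting, funds the projects with the most votes. They proved that it is strategy-proof and maximizes welfare, provided that projects can be partially funded and that a voter's utility is the number of dollars the outcome shares with her ballot.

They also identified the limits of this theorem. For indivisible projects it holds only up to the value of one project. For more general additive utilities only a ``partial'' form of strategy-proofness survives. For their second scheme, based on value-for-money, they offer no strategic guarantee. In this paper we show that one rule with knapsack ballots can be exactly strategy-proof with indivisible projects, private intensities of preference and a value-for-money objective, while keeping a constant fraction of the optimal welfare.

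\subsection{Strategic voting with knapsack ballots}
The difficulty is that the projects on one ballot compete with each other.

\begin{example}\label{ex:manip}
The budget is $2$, and there are four projects $p_1,\dots,p_4$ of cost $1$. Two voters vote for $\{p_1,p_3\}$ and two for $\{p_2,p_3\}$. Ties favor $p_2$. A fifth voter values $p_1$ at $10$, $p_2$ at $1$, and the rest at $0$. If she votes for $\{p_1,p_2\}$, Knapsack Voting funds $\{p_2,p_3\}$ and she gets $1$. If she votes for $\{p_1,p_4\}$, it funds $\{p_1,p_3\}$ and she gets $10$.
\end{example}

Her vote for $p_2$ harmed $p_1$. A rule that does not know her priorities must make sure that no project on her ballot ever harms another. A random dictatorship does so, but it can lose a factor of order $\sqrt n$ in welfare: let $\sqrt n$ voters cast the same full ballot, and let all others cast disjoint full ballots. We want a rule that removes the harm and still finds the popular projects.

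\subsection{Modeling assumptions: voting and utility models}\label{subsec:model}
There are $n$ voters, a finite set $P$ of projects, and a budget $B$. Project $p$ costs $c_p\in(0,B]$. We write $c(S)=\sum_{p\in S}c_p$, $\gamma=\max_p c_p/B$, and $z^+=\max\{z,0\}$. An \emph{outcome} is a set $W\subseteq P$ with $c(W)\le B$.

\subsubsection{Voting model}
\begin{definition}[Ballots and rules]
Fix $\kappa>0$. A \emph{ballot} is a set $A\subseteq P$ with $c(A)\le\kappa B$. A \emph{rule} maps each profile $(A_1,\dots,A_n)$ of ballots to a lottery over outcomes. The \emph{supporters} of $p$ are $N_p=\{i:p\in A_i\}$.
\end{definition}
The case $\kappa=1$ is that of \emph{knapsack ballots}. Every outcome in the lottery must respect the budget.

\subsubsection{Utility models}
Each voter has a true ballot $A_i$, and her utility depends only on $W\cap A_i$.
\begin{definition}[Utilities]
A \emph{monotone utility} is any non-decreasing function of $W\cap A_i$. An \emph{additive utility} has the form $\sum_{p\in W\cap A_i}u_{ip}$, with arbitrary private numbers $u_{ip}>0$. The \emph{overlap utility} of \citep{goel2019} is the case $u_{ip}=c_p$.
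\end{definition}

\begin{definition}[Strategy-proofness]
A rule is \emph{strategy-proof} for a class of utilities if casting the true ballot maximizes a voter's expected utility, for every true ballot, every utility in the class, and all ballots of the others. It is \emph{universally} strategy-proof if it is a fixed probability distribution over deterministic strategy-proof rules.
\end{definition}

\subsubsection{Welfare}
The city fixes public weights $v_{ip}\ge0$. The \emph{benefit} of $p$ is $b_p=\sum_{i\in N_p}v_{ip}$, and its \emph{value-for-money} is $w_p=b_p/c_p$. The welfare of $W$ is $b(W)=\sum_{p\in W}b_p$, and $\OPT$ is the largest welfare of an outcome. A rule has \emph{ratio} $\rho$ if its expected welfare is at least $\OPT/\rho$ on every profile.

The weights $v_{ip}=c_p$ give \emph{overlap welfare}, the objective of Knapsack Voting. The weights $v_{ip}=1$ give \emph{cardinality welfare} \citep{talmon2019}. Weights may also depend on the voter, for instance on her distance from the project.

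\subsection{Our contributions}
Our main rule is called Outside-Price Voting. Its idea is to ignore, when judging a project, everything else that its supporters voted for. This makes the rule strategy-proof, but it seems to invite overspending, because each project sees only part of its competition. We show that the total overspending can be charged to the cost of \emph{one} randomly chosen ballot. The budget constraint on ballots then keeps it bounded.

\begin{result}[Theorem \ref{thm:main}]\label{res:main}
For knapsack ballots, arbitrary costs and arbitrary weights, there is a polynomial-time rule that is strategy-proof for all additive utilities and has ratio $8$. For any $\kappa\ge1$ the ratio is $(1+\sqrt\kappa)^2/\max\{1/2,1-\gamma\}$.
\end{result}

The same rule works in the per-dollar model of \citep{goel2019}. There it is fully strategy-proof for all additive concave utilities that level off at an affordable allocation (Theorem \ref{thm:dollar}). If ballots are short compared with the budget, a variant loses almost nothing: its ratio is $1+O(\kappa^{1/4})$ (Theorem \ref{thm:short}).

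Additivity can be dropped as well.

\begin{result}[Theorems \ref{thm:universal} and \ref{thm:monotone}]
For knapsack ballots there is a rule that is strategy-proof for all monotone utilities and has ratio $O(\log\log n)$. If $\gamma\le(32\ln 8n)^{-2}$, there is a universally strategy-proof one with constant ratio.
\end{result}

Our last result shows that the two ingredients of these rules are necessary.

\begin{result}[Theorems \ref{thm:lower} and \ref{thm:det}]
No rule that is strategy-proof for additive utilities guarantees a ratio below $1+\kappa$. With knapsack ballots, no deterministic strategy-proof rule guarantees a ratio below $n-1$, even for overlap utilities.
\end{result}

Thus the best ratio for additive utilities is $\Theta(1+\kappa)$. It tends to $1$ as $\kappa\to0$, and for small projects it is asymptotic to $\kappa$ as $\kappa\to\infty$.

\subsection{A discussion of the model}
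Like the overlap model, ours assumes that the projects a voter values fit on a ballot. Unlike that model, it assumes nothing about how she values them. Theorem \ref{thm:lower} shows that some such size limit is needed. A voter with wider interests must still decide what to list, but no change of ballot can raise the chance of a project that she has listed.

The weights are public, although the utilities are not. This is unavoidable if utilities are not normalized. Suppose that $n$ voters each value a different project of cost $B$, and that a mechanism asks for their values. Strategy-proofness makes the chance of a voter's project independent of the positive value she reports. When all values are $1$, some voter's chance is at most $1/n$. Letting her value grow shows that no ratio below $n$ is possible for the sum of private utilities. When utilities equal the weights, as in \citep{goel2019}, our guarantees concern true utilitarian welfare.

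Our rules may leave money unspent, and may fail to fund a project that everybody supports. We show in Section \ref{sec:limits} that the latter is also unavoidable.

\subsection{Related Work}
On unrestricted domains, strategy-proof lotteries are very limited \citep{gibbard1977,hylland1980}. For normalized additive utilities over $m$ projects, the known welfare guarantees are of order $\sqrt m$ up to logarithmic factors \citep{benade2017,bhaskar2018}. Other approaches relax truthfulness \citep{fain2016,aziz2026}, use payments \citep{dughmi2011,wagner2023}, or verify some voters \citep{fotakis2015}.

Exact strategy-proofness has mainly been obtained by fixing the shape of the utility function, so that the ballot determines it. For overlap (equivalently $\ell_1$) utilities, the welfare-maximizing rule \citep{lindner2008,goel2019} belongs to a large family of truthful mechanisms \citep{freeman2021,deberg2024,cembrano2026}. There are also results for dichotomous \citep{bogomolnaia2005,brandl2021} and Leontief \citep{brandt2024} utilities. Discrete budgets made of equal units are treated in \citep{schmidt2025}. For indivisible projects of different costs, the literature has mostly considered approximate strategy-proofness \citep{goel2019,rey2021}; see the survey \citep{rey2023}. We know of no earlier rule with a constant welfare ratio that is strategy-proof for private intensities on the ballot.

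We borrow several ideas. Public weights with private approvals are the model that \citet{dughmi2010} introduced for assignment problems. Leaving an agent out of her own price is the principle behind pivot payments \citep{clarke1971}, bid-independent auctions \citep{goldberg2006} and impartial selection \citep{alon2011}. Here a whole group is left out, and these groups overlap. The condition in Lemma \ref{lem:char} is an approval analog of later-no-harm \citep{woodall1997}. Our price balances surplus against revenue, as in prophet inequalities \citep{kleinberg2012}. The rounding step is the standard one of scaling and decomposing a fractional solution \citep{lavi2011,aziz2024}.

\section{Outside-Price Voting: Leaving the supporters out}\label{sec:main}
In this section we define the rule and prove Result \ref{res:main}. We then extend it to the per-dollar model and to short ballots.

For projects $p$ and $q$, let
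\[
b^{-p}_q=\sum_{i\in N_q\setminus N_p}v_{iq},\qquad w^{-p}_q=b^{-p}_q/c_q
\]
be the benefit and the value-for-money of $q$ among the voters who do not support $p$. Note that $b_p^{-p}=0$.

\begin{definition}[Outside-Price Voting]\label{def:rule}
Let $\kappa\ge1$, $\beta=\sqrt\kappa$ and $\theta=\max\{1/2,1-\gamma\}$.
\begin{itemize}
\item The \emph{outside price} of project $p$ is
\[
\lambda_p=\max_{S\subseteq P}\ \frac{b^{-p}(S)}{\beta B+c(S)} .
\]
\item The \emph{share} of $p$ is $y_p=\dfrac{1}{\beta+\kappa}\Big(1-\dfrac{\lambda_p}{w_p}\Big)^+$, with $y_p=0$ if $w_p=0$.
\item The outcome is drawn from a lottery that funds each $p$ with probability $\theta y_p$.
\end{itemize}
\end{definition}

Lemmas \ref{lem:budget} and \ref{lem:round} show that this lottery exists. The maximum defining $\lambda_p$ is attained by the set $\{q:w^{-p}_q>\lambda_p\}$, so it can be found by sorting.

\begin{theorem}\label{thm:main}
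Outside-Price Voting runs in polynomial time, is strategy-proof for all additive utilities, and has ratio $(1+\sqrt\kappa)^2/\theta$.
\end{theorem}

In Example \ref{ex:manip}, with overlap weights, the sincere ballot gives $y_{p_1}=y_{p_2}=1/3$. The manipulation leaves $y_{p_1}=1/3$ and lowers $y_{p_2}$ to $3/16$.

\subsection{Strategy-proofness under additive utilities}
Write $x_p$ for the probability that a rule funds $p$.

\begin{lemma}\label{lem:char}
A rule is strategy-proof for additive utilities if and only if, for all $i$, $A_i$, $A_i'$ and $A_{-i}$,
\begin{equation}\label{eq:noharm}
x_p(A_i,A_{-i})\ \ge\ x_p(A_i',A_{-i})\qquad\text{for every }p\in A_i .
\end{equation}
In that case $x_p$ does not change when a supporter of $p$ switches to another ballot containing $p$.
\end{lemma}
\begin{proof}
Expected utility is $\sum_{p\in A_i}u_{ip}x_p$, so \eqref{eq:noharm} is sufficient. For necessity, take $u_{ip}=1$ and let the other values tend to $0$. The last claim follows by applying \eqref{eq:noharm} in both directions.
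\end{proof}

\begin{lemma}\label{lem:sp}
The shares $y_p$ satisfy \eqref{eq:noharm}.
\end{lemma}
\begin{proof}
Let $i$ switch from $A_i'$ to a ballot $A_i\ni p$. Then $w_p$ does not decrease. The voters outside $N_p$ are now a subset of those who were outside before, and their ballots are unchanged. So no $b^{-p}_q$ increases, and neither does $\lambda_p$.
\end{proof}

\subsection{Budget and welfare}
We compare the outside prices with the price of the whole electorate,
\[
\lambda=\max_{S\subseteq P}\frac{b(S)}{\beta B+c(S)},
\]
attained at some set $S^*$. If $\lambda=0$, all benefits and shares vanish, so assume $\lambda>0$. Every $S$ satisfies $b(S)-\lambda c(S)\le\lambda\beta B$, with equality at $S^*$. Maximizing over $S$ gives
\begin{equation}\label{eq:surplus}
\sum_{p}(b_p-\lambda c_p)^+=\lambda\beta B .
\end{equation}

\begin{lemma}\label{lem:budget}
$\sum_p c_py_p\le B$.
\end{lemma}
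\begin{proof}
Give each voter her fraction of the benefit of $S^*$, and each project the total fraction held by its supporters:
\[
\pi_i=\frac{1}{b(S^*)}\sum_{q\in A_i\cap S^*}v_{iq},\qquad o_p=\sum_{i\in N_p}\pi_i .
\]
The $\pi_i$ sum to $1$, so the constraint on ballots yields
\begin{equation}\label{eq:charge}
\sum_p c_po_p=\sum_i\pi_i\,c(A_i)\le\kappa B .
\end{equation}
Since $b^{-p}(S^*)=(1-o_p)\,b(S^*)$, we have $\lambda_p\ge(1-o_p)\lambda$. For $z\ge0$ and $o\in[0,1]$,
\begin{equation}\label{eq:ramp}
\big(1-(1-o)z\big)^+\le(1-z)^++o ,
\end{equation}
as one checks separately for $z\le1$ and $z>1$. Applying this with $z=\lambda/w_p$ gives, whenever $w_p>0$,
\[
(\beta+\kappa)\,c_py_p\ \le\ c_p\Big(1-\frac\lambda{w_p}\Big)^++c_po_p\ \le\ \frac{(b_p-\lambda c_p)^+}{\lambda}+c_po_p .
\]
By \eqref{eq:surplus} and \eqref{eq:charge}, the right side sums to at most $(\beta+\kappa)B$.
\end{proof}

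\begin{lemma}\label{lem:welfare}
$\sum_p b_py_p\ge\OPT/(1+\sqrt\kappa)^2$.
\end{lemma}
\begin{proof}
Since $\lambda_p\le\lambda$, we have $(\beta+\kappa)b_py_p\ge(b_p-\lambda c_p)^+$. By \eqref{eq:surplus}, $\sum_pb_py_p\ge\lambda\beta B/(\beta+\kappa)$. By the definition of $\lambda$, every outcome has welfare at most $(1+\beta)\lambda B$. The quotient of the two bounds is $(1+\beta)(\beta+\kappa)/\beta=(1+\sqrt\kappa)^2$.
\end{proof}

It remains to turn shares into a lottery. We allow several funding levels per project, for use in Section \ref{subsec:dollar}.

\begin{lemma}\label{lem:round}
For each $p$, let $\nu_p$ be a distribution on finitely many funding levels in $[0,\gamma B]$, where $\gamma\le 1$. Suppose that the means sum to at most $B$. There is a lottery, computable in polynomial time, that always spends at most $B$ and in which the level of $p$ is distributed as $\nu_p$ with probability $\theta=\max\{1/2,1-\gamma\}$ and is $0$ otherwise.
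\end{lemma}
\begin{proof}
Include $0$ among the levels. The tuples of distributions whose means sum to a given number $C$ form a polytope. At a vertex, at most one project has a non-constant level. Otherwise we could shift mass up in one project and down in another, in either direction, without changing the sum. By Carath\'eodory's theorem, any tuple is a mixture of polynomially many vertices, which can be found efficiently. At a vertex, the constant levels add up to at most $C$.

For $\theta=1/2$, draw a vertex from the decomposition of $(\nu_p)$ and toss a fair coin. On heads, fund only the constant projects. On tails, fund only the remaining project, if any, according to its distribution. For $\theta=1-\gamma$, first replace each level by $0$ with probability $\gamma$, so that $C\le(1-\gamma)B$. Then draw a vertex and fund all projects according to it, at a cost of at most $C+\gamma B\le B$.
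\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu_p$ put mass $y_p$ on level $c_p$ and the rest on $0$. Lemmas \ref{lem:budget} and \ref{lem:round} give the lottery. The factor $\theta$ does not depend on the ballots, so Lemmas \ref{lem:char} and \ref{lem:sp} give strategy-proofness. Lemma \ref{lem:welfare} gives the ratio.
\end{proof}

\subsection{An extension to additive concave utilities}\label{subsec:dollar}
In the per-dollar model of \citep{goel2019}, project $p$ can receive any integer amount $X_p\in\{0,\dots,c_p\}$. A ballot is an integer allocation $(a_{ip})_p$ of total at most $\kappa B$. It approves the first $a_{ip}$ of the unit-cost sub-projects $(p,1),\dots,(p,c_p)$. Let the public weights of $(p,t)$ be non-increasing in $t$; overlap welfare is the case where they all equal $1$. Voter $i$ has utility
\begin{equation}\label{eq:concave}
\sum_p f_{ip}\big(\min\{X_p,a_{ip}\}\big)
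\end{equation}
for private non-decreasing functions $f_{ip}$.

\begin{theorem}\label{thm:dollar}
In the per-dollar model with $\kappa\ge1$, there is a rule that is strategy-proof for all utilities \eqref{eq:concave} and has ratio $2(1+\sqrt\kappa)^2$.
\end{theorem}
\begin{proof}
Compute the shares of the sub-projects. The supporters of $(p,t+1)$ are among those of $(p,t)$. So its value-for-money is no higher and its outside price is no lower, and $y_{(p,t)}$ is non-increasing in $t$. Let $\nu_p$ give probability $y_{(p,t)}$ to the levels $t$ and above. By Lemmas \ref{lem:budget} and \ref{lem:round}, there is a lottery within budget with $\Pr[X_p\ge t]=\theta y_{(p,t)}$. Up to a constant, the expected utility of $i$ is
\[
\theta\sum_p\sum_{t\le a_{ip}}\big(f_{ip}(t)-f_{ip}(t-1)\big)\,y_{(p,t)} .
\]
By Lemma \ref{lem:sp}, her true ballot maximizes every term. Lemma \ref{lem:welfare} gives the ratio.
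\end{proof}

\subsection{An extension to short ballots}
When a ballot can claim only a small part of the budget, little competition is hidden from any project, and the loss disappears.

\begin{theorem}\label{thm:short}
For indivisible projects and $\kappa\le1/16$, there is a rule that is strategy-proof for all additive utilities and has ratio $1+O(\kappa^{1/4})$.
\end{theorem}

The proof uses a steeper share function and the same charging argument. It is given in Appendix \ref{app:short}.

\section{Beyond additive utilities: Complements and substitutes}\label{sec:monotone}
A voter may want two projects only together, or need just one of them. She then cares about how the projects are correlated, and she could exploit the rounding in Lemma \ref{lem:round}. In this section we control the whole set of her projects that are funded. Throughout, $\kappa=1$ and we scale costs so that $B=1$. Let $s=32\ln(8n)$.

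\subsection{Universal strategy-proofness for small projects}
We draw all randomness before seeing the ballots. The budget must then hold for every profile, including profiles that are atypical for the draw. We handle these by letting the non-supporters of a project block it when their ballots are atypical.

\begin{definition}[Sampled Outside Voting]
Put each project in a sample $R$ with probability $\delta=1/1500$. Give each project a number $t_p\ge1$ with $\Pr[t_p>t]=e^{1-t}$. All these choices are independent. Let $g(t)=2-1/t$, and define the \emph{load} of voter $i$ as
\[
L_i=\sum_{p\in A_i\cap R}c_pt_p^2 .
\]
Fund $p$ if and only if $p\in R$, $t_p\ge2$, $w_p>0$, and
\begin{itemize}
\item[(a)] every voter $i\notin N_p$ has $L_i\le1/16$;
\item[(b)] the projects $q\in R$ with $w_q^{-p}\,g(t_q)\ge w_p\,g(t_p-1)$ cost at most $1/4$ in total.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:universal}
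If $\gamma\le s^{-2}$, Sampled Outside Voting never exceeds the budget, is universally strategy-proof for all monotone utilities, and has ratio at most $8400$.
\end{theorem}

We have not optimized the constant. The proof needs one tail bound, which we prove in Appendix \ref{app:load}.

\begin{lemma}\label{lem:load}
If $\gamma\le s^{-2}$, then $\Pr[L_i>1/16]\le1/(4n)$ for every fixed ballot $A_i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
\emph{Strategy-proofness.} Fix the random choices. Suppose that $p\in A_i$ is funded when $i$ casts $A_i'$, and let her switch to $A_i$. Then $w_p$ does not decrease, no $w_q^{-p}$ increases, and (a) concerns a subset of the same ballots as before. So $p$ is still funded. The true ballot thus wins every project of $A_i$ that any other ballot wins, which suffices for every monotone utility.

\emph{Budget.} Let $W$ be the funded set and $T=c(W)$. If some voter has $L_i>1/16$, then (a) gives $W\subseteq A_i$, and so $T\le1$. Assume now that all loads are at most $1/16$.

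Order $W$ by decreasing $w_pg(t_p)$, breaking ties arbitrarily. For $q$ before $p$, say that $p$ \emph{misses} $q$ if $q$ is not among the projects counted in (b) for $p$. Let
\[
o_{qp}=1-\frac{w^{-p}_q}{w_q}=\sum_{i\in N_q\cap N_p}\frac{v_{iq}}{b_q}.
\]
If $p$ misses $q$, then
\[
(1-o_{qp})\,w_qg(t_q)<w_pg(t_p-1)\le w_qg(t_q)\,\frac{g(t_p-1)}{g(t_p)} ,
\]
and therefore
\[
o_{qp}>\frac{g(t_p)-g(t_p-1)}{g(t_p)}=\frac1{t_p(t_p-1)g(t_p)}>\frac1{2t_p^2}.
\]
So for each $q\in W$, the projects that miss $q$ have total cost at most
\[
\sum_{p\in W}2c_pt_p^2\,o_{qp}\ \le\ 2\sum_{i\in N_q}\frac{v_{iq}}{b_q}\,L_i\ \le\ \frac18 .
\]
On the other hand, for each $p\in W$, the earlier projects that $p$ does not miss cost at most $1/4$, by (b). Summing $c_pc_q$ over all pairs with $q$ before $p$, we get
\[
\frac12\Big(T^2-\sum_{p\in W}c_p^2\Big)\le\frac T8+\frac T4 .
\]
Since $\sum_{p\in W}c_p^2\le\gamma T$, this gives $T\le3/4+\gamma\le1$.

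\emph{Welfare.} Ignore the projects with $w_p=0$; if none remain, there is nothing to prove. For $\mu>0$ let
\[
a_p(\mu)=\Pr[\,p\in R\text{ and }w_pg(t_p)\ge\mu\,],\qquad F(\mu)=\sum_pc_pa_p(\mu).
\]
The function $a_p$ is continuous, equals $\delta$ for $\mu\le w_p$, and vanishes for $\mu\ge2w_p$. Let $\mu_0=\min_pw_p$. If $F(\mu_0)\le1/16$, take $\mu=\mu_0$. Otherwise take $\mu$ with $F(\mu)=1/16$. Put $Z=\sum_pb_pa_p(\mu)$.

In the first case, $Z=\delta\,b(P)\ge\delta\,\OPT$. In the second case, $Z\ge\delta\sum_{p:\,w_p\ge\mu}b_p$, and also $Z\ge(\mu/2)F(\mu)=\mu/32$. Hence
\[
\OPT\le\sum_{p:\,w_p\ge\mu}b_p+\mu\le1532\,Z .
\]
So $\OPT\le1532\,Z$ in both cases.

Let $E_p$ be the event that $p\in R$, $t_p\ge2$ and $w_pg(t_p-1)\ge\mu$. Given $t_p\ge2$, the variable $t_p-1$ has the original distribution of $t_p$. Thus $\Pr[E_p]=a_p(\mu)/e$. Now condition on $E_p$, which does not affect the draws of the other projects.

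The loads in (a) do not involve $p$, so by Lemma \ref{lem:load}, (a) fails with probability at most $1/4$. Every project counted in (b) is a project $q\ne p$ of $R$ with $w_qg(t_q)\ge\mu$. These have expected total cost at most $F(\mu)\le1/16$. By Markov's inequality, (b) fails with probability at most $1/4$. So $p$ is funded with probability at least $a_p(\mu)/(2e)$. The expected welfare is at least $Z/(2e)\ge\OPT/8400$.
\end{proof}

\subsection{Arbitrary costs}
Projects of similar cost can be handled by sampling the shares of Section \ref{sec:main} with replacement. Only a few cost scales lie above the threshold of Theorem \ref{thm:universal}.

\begin{theorem}\label{thm:monotone}
For knapsack ballots and arbitrary costs, there is a rule that is strategy-proof for all monotone utilities and has ratio $O(\log\log n)$. If all projects have the same cost, ratio $12$ is possible.
\end{theorem}
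\begin{proof}
Let class $j\ge0$ consist of the projects with cost in $(2^{-j-1},2^{-j}]$. We first give a rule for one class. Restrict the ballots to the class and compute the shares of Definition \ref{def:rule} with $\kappa=1$. Then $y_p\le1/2$, and $\sum_py_p\le2^{j+1}$ by Lemma \ref{lem:budget}. Make $2^j$ independent draws. Each draw selects $p$ with probability $y_p/2^{j+1}$, and selects nothing with the remaining probability. Fund all selected projects.

The cost is at most $1$. Project $p$ is funded with probability at least $1-e^{-y_p/2}\ge y_p/3$, so Lemma \ref{lem:welfare} gives ratio $12$ within the class. By Lemma \ref{lem:sp}, each $p\in A_i$ is at least as likely in each draw when $i$ votes sincerely as when she lies. We can therefore couple the two elections so that whenever a draw under the lie selects some $p\in A_i$, the sincere draw selects the same $p$. This proves strategy-proofness for monotone utilities, and settles the case of equal costs.

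In general, let $J=\lceil2\log_2s\rceil=O(\log\log n)$. With probability $1/2$, run Sampled Outside Voting on the projects of cost at most $2^{-J}$. Otherwise, run the rule above on a uniformly random class $j<J$. The choice does not depend on the ballots, so the mixture is strategy-proof. Finally, $\OPT$ is at most the sum of the optima of these $J+1$ parts, so the ratio is at most $\max\{16800,\,24J\}$.
\end{proof}

\section{Limits of strategy-proof rules}\label{sec:limits}
\subsection{Ballots must be constrained}
\begin{theorem}\label{thm:lower}
For all $\kappa,\varepsilon>0$ there is an election in which no rule that is strategy-proof for additive utilities has ratio below $1+\kappa-\varepsilon$ for cardinality welfare.
\end{theorem}
\begin{proof}
Take $n>1/\kappa$ voters and $r=\lceil\kappa\rceil$ \emph{common} projects, each of cost $(\kappa-1/n)B/r$. Each voter also has $K$ \emph{personal} projects of cost $B/(nK)$. Suppose that a rule has ratio $\rho$. If everyone votes for a single common project $h$, then $x_h\ge1/\rho$.

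Now let each voter vote for all common projects and her own personal ones, a ballot of cost $\kappa B$. Changing the ballots one at a time, Lemma \ref{lem:char} shows that $x_h\ge1/\rho$ still holds for every common $h$. So the expected spending on personal projects is at most $B\big(1-(\kappa-1/n)/\rho\big)$. Funding all personal projects is feasible and has welfare $nK$. Therefore
\[
\frac{nK}{\rho}\le nK\Big(1-\frac{\kappa-1/n}{\rho}\Big)+nr ,
\]
that is, $\rho\ge(1+\kappa-1/n)/(1+r/K)$. Take $n$ and $K$ large.
\end{proof}

For $\kappa=1$ there is one common project, and the same calculation gives $(1-1/n)\,x_h\le1-1/\rho+1/K$. So a rule with ratio $\rho$ must reject $h$ with probability at least about $1/\rho$, even when it is the only project on every ballot.

\subsection{Rules must be randomized}
\begin{theorem}\label{thm:det}
Consider knapsack ballots and overlap welfare.
\begin{itemize}
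\item[(i)] For every $n\ge2$ there is an election with $n$ voters in which every deterministic rule that is strategy-proof for overlap utilities has ratio at least $n-1$.
\item[(ii)] With two voters, an integer budget $k\ge2$ and $m>2k^3$ projects of unit cost, every deterministic rule that is strategy-proof for additive utilities has ratio at least $k$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Take one project $h$ of cost $B$, and a set $D$ of $(n-1)^2$ equally expensive projects of total cost $B$. Voter $1$ votes for $\{h\}$ and the others for $D$. If nothing in $D$ is funded, the welfare is at most $B$, while $\OPT=(n-1)B$.

Otherwise some $d\in D$ is funded. Switch voters $2,\dots,n$ to $\{d\}$, one at a time. After each switch $d$ is still funded, since a voter with true ballot $\{d\}$ could otherwise gain by casting $D$. In the end $d$ is funded and so $h$ is not. The welfare is $B/(n-1)$, while $\OPT\ge B$.

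(ii) Suppose that the ratio is below $k$. Fix $p$. There are fewer than $k$ projects $q\ne p$ that are unfunded at the profile $(\{p\},\{q\})$. Otherwise voter $2$ could vote for $k$ of them, none would be funded by Lemma \ref{lem:char}, and the welfare would be at most $1$ against $\OPT=k$. The same holds with the voters exchanged.

Choose disjoint $k$-sets $A_1,A_2$ uniformly at random. With probability at least $1-2k^2(k-1)/(m-1)>0$, both $p$ and $q$ are funded at $(\{p\},\{q\})$ for all $p\in A_1$ and $q\in A_2$. Fix such sets, and let $p\in A_1$. At $(\{p\},A_2)$, all of $A_2$ is funded by Lemma \ref{lem:char}. This exhausts the budget, so $p$ is unfunded. By Lemma \ref{lem:char} again, $p$ is unfunded at $(A_1,A_2)$. By symmetry, so is every $q\in A_2$. The welfare at $(A_1,A_2)$ is zero, a contradiction.
\end{proof}

Part (i) shows that for indivisible projects, no deterministic modification of Knapsack Voting is both exactly strategy-proof and close to optimal. Part (ii) shows that the randomness in Theorem \ref{thm:universal} is needed even though projects are small.

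\section{Conclusions and open questions}
Knapsack ballots support exact strategy-proofness well beyond the overlap model. Projects can be indivisible, voters can weigh them in any way, and the city can choose its own weights on approvals. The price is randomization and a constant factor in welfare, or a factor $O(\log\log n)$ for general monotone utilities with general costs. A constant loss is necessary, and it grows linearly with the amount a ballot may claim.

Several questions remain. For knapsack ballots and additive utilities, the best ratio lies between $2$ and $8$, and our upper bound tends to $4$ for small projects. We do not know the exact value, nor whether the factor $\log\log n$ in Theorem \ref{thm:monotone} can be removed. Our results are worst-case guarantees, and we have not measured how much money the rules leave unspent on real ballots.

\appendix
\section*{APPENDIX}
\setcounter{section}{1}

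\subsection{Proof of Theorem \ref{thm:short}}\label{app:short}
Delete the projects that are too expensive for any ballot, so that $\gamma\le\kappa$. Let $\eta=\kappa^{1/4}\le1/2$, and define
\[
\varphi(z)=\min\Big\{1,\ \frac1\eta\Big(1-\frac1z\Big)^+\Big\},\qquad \psi(z)=\varphi(z)+\eta\,(z-1)^+ ,
\]
with $\varphi(0)=0$. The function $\psi$ vanishes on $[0,1]$, is $(\eta+1/\eta)$-Lipschitz, and has slope at least $\eta$ on $[1,\infty)$. For a non-zero vector $w\ge0$, let $\Lambda(w)$ be the unique $\lambda>0$ with
\begin{equation}\label{eq:clear}
\sum_qc_q\,\psi(w_q/\lambda)=B ,
\end{equation}
and let $\Lambda(0)=0$. Then $\Lambda$ is non-decreasing in each coordinate. Put
\[
\lambda_p=\Lambda(w^{-p}),\qquad y_p=\min\Big\{1,\ \frac1\eta\Big(1-\frac{\lambda_p}{w_p}\Big)^+\Big\},
\]
with $y_p=0$ if $w_p=0$. These shares satisfy \eqref{eq:noharm}, by the proof of Lemma \ref{lem:sp}. Assume $w\neq0$, and write $\lambda=\Lambda(w)$ and $z_p=\varphi(w_p/\lambda)$. Since $\lambda_p\le\lambda$, we have $y_p\ge z_p$.

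\emph{Budget.} Let $S^*=\{q:w_q>\lambda\}$, and define $o_p$ from $S^*$ as in Lemma \ref{lem:budget}, so that \eqref{eq:charge} holds. Fix $p$ and let $t=(1+\eta^{-2})\,o_p$. We claim that $\lambda_p\ge(1-t)\lambda$. This is trivial if $t\ge1$. Otherwise let $\mu=(1-t)\lambda$. For $q\in S^*$, the Lipschitz and slope bounds give
\[
\psi\Big(\frac{w^{-p}_q}{\mu}\Big)\ \ge\ \psi\Big(\frac{w_q}{\lambda}\Big)+\frac{\eta\,t\,w_q}{\mu}-\Big(\eta+\frac1\eta\Big)\frac{w_q-w_q^{-p}}{\mu}.
\]
Multiply by $c_q$ and sum over $S^*$. The right side becomes
\[
B+\frac{b(S^*)}{\mu}\Big(\eta t-\Big(\eta+\frac1\eta\Big)o_p\Big)=B ,
\]
which proves the claim. By \eqref{eq:ramp}, $y_p\le z_p+t/\eta$, and this is trivial when $t>1$. Now \eqref{eq:clear} and \eqref{eq:charge} give
\[
\sum_pc_py_p\le B+(\eta^{-1}+\eta^{-3})\kappa B\le(1+2\eta)B .
\]

\emph{Welfare.} Let $Z=\sum_pb_pz_p$. We have $b_pz_p\ge(b_p-\lambda c_p)^+$, so multiplying \eqref{eq:clear} by $\lambda$ gives $\lambda B\le\lambda\sum_pc_pz_p+\eta Z$. Let $\lambda'=\lambda/(1-\eta)$. Then $z_p=1$ when $w_p\ge\lambda'$, and $z_p=0$ when $w_p\le\lambda$. Hence
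\[
\OPT\le\lambda'B+\sum_p(b_p-\lambda'c_p)^+\le\frac{\lambda\sum_pc_pz_p+\eta Z}{1-\eta}+\sum_pz_p(b_p-\lambda c_p)\le\frac{1+\eta}{1-\eta}\,Z .
\]

Apply Lemma \ref{lem:round} to the probabilities $y_p/(1+2\eta)$. The resulting rule is strategy-proof by Lemma \ref{lem:char}, and its ratio is at most
\[
\frac{(1+\eta)(1+2\eta)}{(1-\eta)(1-\kappa)}=1+O(\kappa^{1/4}). \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma \ref{lem:load}}\label{app:load}
Recall that $c(A_i)\le1$, $c_p\le s^{-2}$ and $s=32\ln(8n)\ge64$. Let $\tau_p=1/(4\sqrt{c_p})$, so that $\tau_p\ge s/4$. The function $\tau^2e^{-\tau}$ decreases for $\tau\ge2$. Hence
\[
\Pr[t_p>\tau_p]=16c_p\,\tau_p^2e^{1-\tau_p}\le c_p\,s^2e^{1-s/4}\le c_p\,e^{-s/16},
\]
where the last step uses $s\ge64$. So, except with probability $e^{-s/16}$, we have $L_i=\sum_{p\in A_i}Y_p$, where $Y_p=c_pt_p^2$ if $p\in R$ and $t_p\le\tau_p$, and $Y_p=0$ otherwise.

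The $Y_p$ are independent, and $Y_p\le c_p\tau_pt_p\le t_p/(4s)$. We use $e^y\le1+ye^y$ and
\[
\E\big[t_p^2e^{t_p/2}\big]\le e\int_0^\infty t^2e^{-t/2}\,dt=16e
\]
to get
\[
\E\big[e^{2sY_p}\big]\le1+2s\delta c_p\,\E\big[t_p^2e^{t_p/2}\big]\le\exp(87\,s\delta c_p).
\]
By Markov's inequality and $\delta=1/1500$,
\[
\Pr\Big[\sum_{p\in A_i}Y_p>\frac1{16}\Big]\le\exp\Big(87s\delta-\frac s8\Big)\le e^{-s/16}.
\]
Altogether, $\Pr[L_i>1/16]\le2e^{-s/16}=2/(8n)^2\le1/(4n)$. \hfill\qedsymbol

\end{document}
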